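\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qm}{\mathord{?}}
\newcommand{\no}{\bar 1}

\title{The noisy East model: hidden dynamics, signed duality\\ and the positive rates conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two-state spin systems on $\Z$ with one-sided nearest-neighbour interaction, the positive rates conjecture has been reduced to the East model of density $q$ with independent noise of rate $\eps$ and density $\rho$. It is known when $\rho\le q$. We prove uniform exponential ergodicity for all $\eps>0$ and $\rho\in(0,1]$ when $q\ge 2/5$. For arbitrary $q$ we prove it whenever $\eps\,(q^2+(\rho-q)^2)>q(1-q)(\rho-2q)$, and so for all $\eps>0$ when $\rho\le2q$. The proofs rest on two decompositions of the dynamics into elementary moves: a signed one, whose duality function may be unbounded, and a positive one on a hidden alphabet. The conjecture remains open for the other parameters.
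\end{abstract}

\section{Introduction}

A one-dimensional particle system with finite-range interaction and strictly positive rates was long expected to forget its initial state. \citet{Gacs} showed that this is false in general, by a construction with a very large alphabet. The statement is still believed for small alphabets and ranges, and \citet{Gray} proved it for attractive nearest-neighbour spin systems. Without monotonicity it is open even for \emph{simple} systems, in which a spin takes two values and its flip rate depends only on itself and on its right neighbour.

The obstruction is the East model of \citet{JE}. Here a spin is resampled from the Bernoulli law of parameter $q$ only when its right neighbour is in the \emph{facilitating} state $1$. Suppose that every spin is also resampled, without constraint, from the Bernoulli law of parameter $\rho$ at rate $\eps$. The resulting system is not monotone. For $\rho\ne q$ the product measure that is reversible for the East model is no longer invariant. \citet[Conjectures 1.2 and 3.16]{GM3} conjecture that this noisy East model is ergodic for all $q\in(0,1)$, $\rho\in(0,1]$ and $\eps>0$. This is the part of the positive rates conjecture for simple systems that is still open.

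Several cases are known. The criterion of \citet[Theorem I.4.1]{Liggett} applies when $\eps>\max(q,1-q)$. The contraction criteria of \citet{GM1} and the coupling of \citet{GM2} enlarge this region, but leave a neighbourhood of the noiseless East model uncovered. For $\rho=q$, exponential ergodicity follows from the theorem of \citet{MT} on systems with a Bernoulli invariant measure.

The closest work is \citet{GM3}, which proves uniform ergodicity for $\rho\le q$, with an exponential rate when moreover $q\ge1/2$. (There the facilitating state is $0$, and the parameters $p$ and $s$ are our $1-q$ and $1-\rho$.) The method uses a sign condition, called patch positivity, that fails exactly when $\rho>q$. That case is left open, and the noise $\rho=1$ is singled out as the most constrained one. To our knowledge, no earlier result reaches arbitrarily small $\eps$ for any pair $\rho>q$.

Our purpose is to treat the side $\rho>q$. We prove the conjecture for all $q\ge2/5$, including $\rho=1$. For smaller $q$ we prove it for all $\rho\le2q$, and for all other $\rho$ above an explicit noise rate. At $\rho=1$ this rate is smaller than $q$. We do not prove the whole conjecture.

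We use two ways of writing the generator as a sum of moves that each read very few sites. The first has signed coefficients and gives a dual branching process. Its duality function may grow exponentially with the number of particles. We show that in one dimension any such growth is absorbed by a positive killing rate per particle. The second has nonnegative coefficients on a larger alphabet, in which a freshly resampled spin is left unrevealed. In these variables the East branching disappears, and a coupling becomes possible.

Section~\ref{sec:frame} fixes the notation and Section~\ref{sec:main} states the main result. Section~\ref{sec:dec} presents the two decompositions and the ergodicity criterion given by each. Section~\ref{sec:back} matches these criteria with the parameters of the model. Section~\ref{sec:concl} describes what is left, and Section~\ref{sec:proofs} contains the proofs.

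\section{Stochastic framework and notation}\label{sec:frame}

Let $\Omega=\{0,1\}^{\Z}$. We write $\eta^{i\leftarrow c}$ for the configuration $\eta$ with its value at $i$ replaced by $c$. A function is \emph{local} if it depends on finitely many sites. For $\alpha\in[0,1]$ put
\[
E^i_\alpha f(\eta)=\alpha f(\eta^{i\leftarrow1})+(1-\alpha)f(\eta^{i\leftarrow0}).
\]
Fix $q\in(0,1)$, $\rho\in(0,1]$ and $\eps>0$, and set $p=1-q$. The \emph{noisy East model} has generator
\begin{equation}\label{gen}
Lf(\eta)=\sum_{i\in\Z}\Big[\eta_{i+1}\,(E^i_q-I)f(\eta)+\eps\,(E^i_\rho-I)f(\eta)\Big]
\end{equation}
and semigroup $(P_t)_{t\ge0}$. All the particle systems below have bounded finite-range rates. They are therefore Feller processes given by the usual graphical construction, and local functions form a core for their generators \citep[Chapter I]{Liggett}.

\begin{definition}
The model is \emph{uniformly exponentially ergodic} if there are a probability measure $\pi$ and $c>0$ such that, for every local $f$ and some $C_f<\infty$,
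\[
\sup_{\eta\in\Omega}|P_tf(\eta)-\pi(f)|\le C_fe^{-ct}\qquad\text{for all }t\ge0 .
\]
\end{definition}

\begin{remark}\label{rem:osc}
Write $\osc f=\sup f-\inf f$. It is enough to prove $\osc(P_tf)\le C_fe^{-ct}$ for local $f$. Indeed, an invariant measure $\pi$ exists by compactness, and $\pi(f)=\pi(P_tf)$ lies between $\inf P_tf$ and $\sup P_tf$.
\end{remark}

Three derived parameters will be used throughout:
\begin{equation}\label{param}
\kappa=1-\frac{\rho}{q},\qquad \gamma=\frac{\eps(\rho-q)}{p},\qquad \delta_0=\frac{\eps(1-\rho)}{p}.
\end{equation}
They satisfy $\gamma+\delta_0=\eps$ and $\eps E^i_\rho=\gamma E^i_1+\delta_0E^i_q$. So when $\rho>q$, the noise consists of spontaneous births at rate $\gamma$ and resamplings with the East density at rate $\delta_0$.

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
The noisy East model is uniformly exponentially ergodic in each of the following cases:
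\begin{enumerate}
\item[(i)] $q\ge 2/5$, with $\rho\in(0,1]$ and $\eps>0$ arbitrary;
\item[(ii)] $q\in(0,1)$, $\rho\in(0,1]$ and $\eps>0$ satisfy
\begin{equation}\label{cond}
\eps\,\big(q^2+(\rho-q)^2\big)>q(1-q)(\rho-2q).
\end{equation}
\end{enumerate}
\end{thm}

Condition \eqref{cond} holds for every $\eps>0$ when $\rho\le2q$. For $\rho\le q$ ergodicity is due to \citet{GM3}, and the theorem only adds the exponential rate for $q<1/2$.

\subsection{Examples of noise}

\paragraph{Pure births.} Let $\rho=1$. All rates $\eps>0$ are covered when $q\ge2/5$. For smaller $q$, condition \eqref{cond} reads $\eps>qp(p-q)/(p^2+q^2)$, which holds whenever $\eps\ge q$.

\paragraph{Symmetric flips.} Let $\rho=1/2$, so that the noise flips each spin at rate $\eps/2$. All rates $\eps>0$ are covered when $q\ge1/4$.

\paragraph{Arbitrary density.} With $k=(\rho-q)/q$, condition \eqref{cond} reads $\eps>p(k-1)/(k^2+1)$. The largest value of $(k-1)/(k^2+1)$ is $(\sqrt2-1)/2$. Hence every $\eps>0.21\,(1-q)$ is covered, whatever $q$ and $\rho$ are.

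\subsection{Simple spin systems}

A simple spin system with positive rates is given by four numbers $u_0,u_1,v_0,v_1>0$. When $\eta_{i+1}=y$, the spin at $i$ flips from $0$ to $1$ at rate $u_y$ and from $1$ to $0$ at rate $v_y$. The theorem of \citet{Gray} states that a nearest-neighbour spin system on $\Z$ with strictly positive, periodic, attractive rates is ergodic. Together with Theorem~\ref{thm:main} it confines any counterexample to an explicit region.

\begin{corollary}\label{cor}
Suppose that a simple spin system with positive rates is not ergodic. Then, up to exchanging the two states and rescaling time, it is a noisy East model with
\begin{equation}\label{corner}
q<\frac25,\qquad \rho>2q,\qquad \eps\le\frac{q(1-q)(\rho-2q)}{q^2+(\rho-q)^2}.
\end{equation}
\end{corollary}

\section{Two decompositions of the dynamics}\label{sec:dec}

\subsection{A signed decomposition}

Let $\varphi_i(\eta)=1-\eta_i/q$. For finite $A\subset\Z$ let $\varphi_A=\prod_{i\in A}\varphi_i$, with $\varphi_\emptyset=1$. These functions span the local functions. A \emph{run} of $A$ is a maximal interval of integers contained in $A$, and $r(A)$ denotes the number of runs.

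\begin{lemma}\label{lem:Q}
We have $L\varphi_A=\sum_BQ(A,B)\varphi_B$, where the only entries that can be nonzero are
\begin{align*}
Q(A,A\cup\{i+1\})&=q &&\text{for } i\in A,\ i+1\notin A,\\
Q(A,A\setminus\{i\})&=\eps\kappa+p\,\one_{\{i-1\in A\}} &&\text{for } i\in A,\\
Q(A,A)&=-\eps|A|-q\,r(A)-p\,\big(|A|-r(A)\big).
\end{align*}
\end{lemma}

For $\eps=0$ this is a self-duality of the East model, of the type studied by \citet{SL95}. The use of signed dual processes to prove ergodicity goes back to \citet{HS}, and centred monomials also appear in \citet{GM3}. When $\rho>q$ we have $\kappa<0$, so the two terms in $Q(A,A\setminus\{i\})$ partly cancel. To exploit this we give $A$ the weight
\[
w(A)=a^{|A|}\,b^{\,r(A)} .
\]

\begin{assumption}\label{as:dual}
With $x=\eps|\kappa|$ and $y=|p+\eps\kappa|$, there are $0<a\le1\le b$ such that
\begin{align}
qa+\frac{x}{ab}&<q+\eps,\label{C1}\\
qa+\frac{x+y}{a}&<1+2\eps,\label{C2}\\
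\frac{yb}{a}&<p+\eps.\label{C3}
\end{align}
\end{assumption}

This assumption makes the weighted dual process lose mass at a positive rate per particle. The usual argument would also need $\varphi_A/w(A)$ to be bounded, which fails when $q<1/2$ and $A$ is an interval. The next lemma removes that requirement. Its source is one-dimensional: $n$ particles have at least about $n/s$ ancestors $s$ time units earlier, and $\int^\infty ds/s$ diverges.

\begin{lemma}\label{lem:cover}
Let $(A_s)$ be a continuous-time Markov chain on the finite subsets of $\Z$. Assume that each transition either removes one point, or adds a point $i+1$ with $i\in A_s$, and that each such addition has rate at most $1$. Let $M>1$, $\lambda>0$ and $t_0=(M^{M/\lambda}-1)/M$. Then, for every initial set $A$,
\[
\E_A\Big[M^{|A_{t_0}|}\exp\Big(-\lambda\int_0^{t_0}|A_s|\,ds\Big)\Big]\le1 .
\]
\end{lemma}

\begin{thm}\label{thm:dual}
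Under Assumption~\ref{as:dual} there are $\lambda>0$ and $t_0<\infty$ such that
\[
\osc(P_t\varphi_A)\le2\,w(A)\,e^{-\lambda(t-t_0)}
\]
for all finite $A$ and $t\ge t_0$. In particular the model is uniformly exponentially ergodic.
\end{thm}

\subsection{A positive decomposition on a hidden alphabet}

\begin{assumption}\label{as:hidden}
$\gamma\ge q$.
\end{assumption}

Consider the alphabet $\{0,*,1\}$, where $*$ stands for a Bernoulli variable of parameter $q$ that has not been revealed. Put $\theta(0)=0$, $\theta(*)=q$ and $\theta(1)=1$. For $\zeta\in\{0,*,1\}^{\Z}$, let $\Lambda f(\zeta)$ be the mean of $f$ under the product measure on $\Omega$ with densities $\theta(\zeta_i)$.

Under Assumption~\ref{as:hidden} we define the \emph{hidden process}, with semigroup $(\widehat P_t)$, by four independent Poisson clocks at each site $i$:
\begin{center}
\begin{tabular}{lll}
\emph{clock} & \emph{rate} & \emph{action}\\[2pt]
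birth & $\gamma-q$ & set $\zeta_i$ to $1$;\\
death & $\delta_0$ & set $\zeta_i$ to $*$;\\
kill & $p$ & if $\zeta_{i+1}=1$, set $\zeta_i$ to $*$;\\
pair & $q$ & if $\zeta_{i+1}\ne0$, set $\zeta_i$ to $*$; then, in all cases, set $\zeta_{i+1}$ to $1$.
\end{tabular}
\end{center}

\begin{lemma}\label{lem:inter}
Under Assumption~\ref{as:hidden}, $\widehat P_t\Lambda=\Lambda P_t$ for all $t\ge0$.
\end{lemma}

This is an intertwining in the sense of \citet{RP}, and a relative of the thinning relations of \citet{SL97}. The letter $0$ is never created. On $\{*,1\}^{\Z}$ the pair clock writes the word $*1$ without reading anything. Only the kill clock then reads a neighbour, and it never creates a $1$.

We follow all the trajectories on $\{*,1\}^{\Z}$ at once by an \emph{envelope}, as in \citet{BMM}. This is the process on $\{*,1,\qm\}^{\Z}$ started with $\qm$ at every site and driven by the same clocks. Birth, death and pair clocks write $1$, $*$ and $*1$ respectively. The kill clock at $i$ acts as follows:
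\begin{itemize}
\item if site $i+1$ holds $1$, site $i$ becomes $*$;
\item if site $i+1$ holds $\qm$ and site $i$ holds $1$, site $i$ becomes $\qm$;
\item otherwise nothing changes.
\end{itemize}
By induction over the rings, every hidden trajectory started in $\{*,1\}^{\Z}$ agrees with the envelope wherever the envelope is not $\qm$. Let $z(t)$ be the probability that a given site holds $\qm$ at time $t$.

\begin{proposition}\label{prop:env}
Under Assumption~\ref{as:hidden} there are $C,c>0$ such that $z(t)\le Ce^{-ct}$ for all $t\ge0$.
\end{proposition}

The proof combines linear inequalities between the frequencies of a few words. This follows the weight function method of \citet{HMM}.

\begin{thm}\label{thm:hidden}
Under Assumption~\ref{as:hidden} the model is uniformly exponentially ergodic.
\end{thm}

\section{Back to the parameters}\label{sec:back}

The two decompositions meet at $\gamma=q$. There the birth clock of the hidden process has rate zero, and the coefficient $p+\eps\kappa=p(1-\gamma/q)$ of the signed decomposition vanishes. Above this value we use the hidden process, and below it the dual.

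\begin{proposition}\label{prop:param}
Suppose that $\gamma<q$. If $q\ge2/5$, or if \eqref{cond} holds, then Assumption~\ref{as:dual} is satisfied.
\end{proposition}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:hidden} when $\gamma\ge q$. It follows from Proposition~\ref{prop:param} and Theorem~\ref{thm:dual} when $\gamma<q$.

\section{Conclusion}\label{sec:concl}

The positive rates conjecture for simple spin systems is now reduced to the region \eqref{corner}. In this region facilitating spins are rare under the East updates, the noise favours them, and spontaneous births are slower than East branching. We have no proof there. The hidden process would need a negative birth rate, and our estimate of the dual discards the signs of all removals.

The constant $2/5$ comes from the two-parameter weight $w$, and we have not tried to optimize it. For small $q$ the East model relaxes on a hierarchy of scales. It would be interesting to know whether Lemma~\ref{lem:inter} has an analogue in which whole blocks, rather than single spins, are left unrevealed.

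\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:Q}}

Since $E^i_q\varphi_i=0$ and $E^i_\rho\varphi_i=\kappa$,
\[
L\varphi_A=\sum_{i\in A}\Big[-\eta_{i+1}\varphi_A+\eps\big(\kappa\,\varphi_{A\setminus\{i\}}-\varphi_A\big)\Big].
\]
We have $\eta_j=q(1-\varphi_j)$ and $\eta_j\varphi_j=-(p/q)\eta_j=-p(1-\varphi_j)$. Therefore
\[
-\eta_{i+1}\varphi_A=
\begin{cases}
q\,(\varphi_{A\cup\{i+1\}}-\varphi_A)&\text{if } i+1\notin A,\\
p\,(\varphi_{A\setminus\{i+1\}}-\varphi_A)&\text{if } i+1\in A .
\end{cases}
\]
The first case occurs for exactly $r(A)$ points $i\in A$. Collecting terms gives the result. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}

The right end of $A_s$ advances at rate at most $1$, and no point is ever added to the left of $\min A$. So on a bounded time interval the chain visits finitely many sets, and it does not explode.

For $i\in A$ let $g_i$ be the distance from $i$ to the next point of $A$ on its right, with $g_i=\infty$ for the last point. For real $R\ge1$ define
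\[
C_R(A)=\sum_{i\in A}\min(g_i,R),\qquad n_R(A)=\#\{i\in A: g_i>R\}.
\]
Thus $C_R(A)$ is the length of $\bigcup_{i\in A}[i,i+R)$. It has the following properties.
\begin{enumerate}
\item[(a)] $C_1(A)=|A|$ and $C_R(A)\le R|A|$.
\item[(b)] $R\mapsto C_R(A)$ is piecewise linear, with slope $n_R(A)$.
\item[(c)] Removing a point does not increase $C_R$.
\item[(d)] Adding $i+1$, where $i\in A$, increases $C_R$ by at most $\one_{\{g_i>R\}}$.
\end{enumerate}
For (d), note that only points of $[i+R,i+R+1)$ can be newly covered. If $g_i\le R$, they are already covered by the interval starting at $i+g_i$.

For $0\le s\le t_0$ put
\[
R(s)=1+M(t_0-s),\qquad h(s)=\log M-\frac{\lambda}{M}\log R(s),\qquad H_s(A)=\exp\big(h(s)\,C_{R(s)}(A)\big).
\]
Then $h(0)=0$, $h(t_0)=\log M$ and $h'=\lambda/R$. In particular $0\le h\le\log M$, and hence $e^h-1\le he^h\le Mh$.

Let $\mathcal A$ be the generator of the chain. By (a)--(d), for all but finitely many $s$,
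\[
\frac{(\partial_s+\mathcal A)H_s(A)}{H_s(A)}\le\frac{\lambda}{R}\,C_R(A)-Mh\,n_R(A)+(e^h-1)\,n_R(A)\le\lambda|A| .
\]
Hence $H_s(A_s)\exp(-\lambda\int_0^s|A_u|\,du)$ is a nonnegative local supermartingale, and therefore a supermartingale. It starts from $H_0=1$, and $H_{t_0}(A)=M^{|A|}$. \qed

\subsection{Proof of Theorem~\ref{thm:dual}}

For $B\ne A$ let $\widehat Q(A,B)=|Q(A,B)|\,w(B)/w(A)$, and let $(A_s)$ be the chain with these jump rates. The empty set is absorbing. An addition multiplies $w$ by $a$ or by $a/b$, so its rate is at most $qa\le1$. Thus Lemma~\ref{lem:cover} applies to this chain. Define
\[
V(A)=Q(A,A)+\sum_{B\ne A}\widehat Q(A,B).
\]

\paragraph{The potential is negative.} We bound $V(A)$ run by run. A run of length $n$ contributes $-q-n\eps-(n-1)p$ to $Q(A,A)$, and the addition at its right end has rate at most $qa$. If $n=1$, the removal has rate $x/(ab)$. If $n\ge2$, the first point is removed at rate $x/a$, the last at rate $y/a$, and each of the $n-2$ others at rate $yb/a$.

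Let $c_1,c_2,c_3>0$ be the differences between the right and left sides of \eqref{C1}, \eqref{C2} and \eqref{C3}. The run contributes at most $-c_1$ to $V(A)$ if $n=1$, and at most $-c_2-(n-2)c_3$ if $n\ge2$. With $\lambda=\min(c_1,c_2/2,c_3)$ we obtain
\begin{equation}\label{Vneg}
V(A)\le-\lambda|A| .
\end{equation}

\paragraph{Duality.} Let $\psi_A=\varphi_A/w(A)$ and $M=1/(qa)>1$. Since $|\varphi_i|\le1/q$ and $b\ge1$, we have $|\psi_A|\le M^{|A|}$. Lemma~\ref{lem:Q} becomes
\begin{equation}\label{Lpsi}
L\psi_A=\sum_{B\ne A}\widehat Q(A,B)\big[\operatorname{sgn}Q(A,B)\,\psi_B-\psi_A\big]+V(A)\psi_A .
\end{equation}
Let $\sigma_s$ be the product of the signs of $Q$ over the jumps made up to time $s$. Fix $t$ and $\eta$. By \eqref{Lpsi} and the identity $\frac{d}{du}P_u\psi_B=P_uL\psi_B$, the process
\[
\sigma_s\exp\Big(\int_0^sV(A_u)\,du\Big)\,P_{t-s}\psi_{A_s}(\eta),\qquad 0\le s\le t,
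\]
is a local martingale. Its absolute value is at most $M^{|A_s|}$. Moreover $\sup_{s\le t}|A_s|$ is stochastically dominated by a constant plus a Poisson variable of mean $t$. So the process is a true martingale, and
\begin{equation}\label{FK}
P_t\psi_A(\eta)=\E_A\Big[\sigma_t\exp\Big(\int_0^tV(A_s)\,ds\Big)\,\psi_{A_t}(\eta)\Big].
\end{equation}

\paragraph{Conclusion.} The contribution of the event $\{A_t=\emptyset\}$ to \eqref{FK} does not depend on $\eta$. On the complementary event, $|A_s|\ge1$ for all $s\le t$. Let $t_0$ be as in Lemma~\ref{lem:cover} and let $t\ge t_0$. By \eqref{Vneg},
\[
\osc(P_t\psi_A)\le2e^{-\lambda(t-t_0)}\,\E_A\Big[M^{|A_t|}\exp\Big(-\lambda\int_{t-t_0}^t|A_s|\,ds\Big)\Big].
\]
The last expectation is at most $1$, by the Markov property at time $t-t_0$ and Lemma~\ref{lem:cover}. This is the stated bound. Every local function is a finite linear combination of the $\varphi_A$, so Remark~\ref{rem:osc} completes the proof. \qed

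\subsection{Proof of Lemma~\ref{lem:inter}}

Let $f$ be local and $g=\Lambda f$. Put
\[
D_i(\zeta)=g(\zeta^{i\leftarrow*,\,i+1\leftarrow1})-g(\zeta^{i+1\leftarrow1}).
\]
Conditioning on $\eta_{i+1}=1$ under the product measure gives
\[
\Lambda\big[\eta_{i+1}(E^i_q-I)f\big](\zeta)=\theta(\zeta_{i+1})\,D_i(\zeta).
\]
Since $\eps(E^i_\rho-I)=\gamma(E^i_1-I)+\delta_0(E^i_q-I)$, it follows that
\begin{equation}\label{LamL}
\Lambda Lf(\zeta)=\sum_i\Big\{\theta(\zeta_{i+1})D_i(\zeta)+\gamma\big[g(\zeta^{i\leftarrow1})-g(\zeta)\big]+\delta_0\big[g(\zeta^{i\leftarrow*})-g(\zeta)\big]\Big\}.
\end{equation}

Let $\widehat L$ be the generator of the hidden process. The kill clock at $i$ contributes $p\,\one_{\{\zeta_{i+1}=1\}}D_i(\zeta)$ to $\widehat Lg(\zeta)$. The pair clock at $i$ contributes
\[
q\,\one_{\{\zeta_{i+1}\ne0\}}D_i(\zeta)+q\big[g(\zeta^{i+1\leftarrow1})-g(\zeta)\big].
\]
Now $\theta(c)=q\,\one_{\{c\ne0\}}+p\,\one_{\{c=1\}}$. The last term above, added to the birth clock at $i+1$, gives births at total rate $\gamma$. Comparing with \eqref{LamL}, we find $\widehat L\Lambda f=\Lambda Lf$.

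The operator $\Lambda$ is bounded, local functions are a core for $L$, and $\widehat L$ is closed. So the identity extends to the domain of $L$. For $f$ in that domain, $s\mapsto\widehat P_s\Lambda P_{t-s}f$ then has derivative zero, which gives $\widehat P_t\Lambda f=\Lambda P_tf$. By density this holds for all continuous $f$. \qed

\subsection{Proof of Proposition~\ref{prop:env}}

Rescale time so that the kill clock has rate $1$. The birth, death and pair clocks then have rates
\[
\beta=\frac{\gamma-q}{p}\ge0,\qquad \delta=\frac{\delta_0}{p}\ge0,\qquad \nu=\frac qp>0 .
\]
Put $m=\beta+\nu>0$. This is the total rate of the clocks that write $1$ at a given site.

All the updates of the envelope are monotone for the order in which $\qm$ lies above both $*$ and $1$. The initial state is maximal for this order, so $z$ is nonincreasing.

The law of the envelope is translation invariant. Fix $0\le s<T$. For a word $W$, let $[W]$ be the integral over $t\in[s,T]$ of the probability of reading $W$ on given consecutive sites at time $t$. We write $\no$ for ``a letter other than $1$'', and set
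\[
Z=[\qm],\qquad X_1=[1\qm],\qquad X_2=[11\qm],\qquad X_3=[111\qm],\qquad U=[11\no\qm],\qquad Y=[\qm1].
\]
Each of these words contains $\qm$, so its probability at times $s$ and $T$ is at most $z(s)$. By the forward equation, its integrated rates of creation and of destruction therefore differ by at most $z(s)$. We write $F\lesssim G$ when $F\le G+Cz(s)$ for a constant $C$ depending only on $\beta,\delta,\nu$.

Two facts are used repeatedly. First, a $\qm$ is created only by a kill clock acting on $1\qm$. Second, a pair clock that writes $1$ at a site writes $*$ on its left. So among the $1$'s of a block $1\cdots1$, only the leftmost can be supplied by a pair clock.

\paragraph{The word $\qm$.} Its integrated creation rate is $X_1$. It is destroyed by the birth and death clocks, by two pair clocks, and by the kill clock when it is followed by $1$. Hence
\begin{equation}\label{eZ}
(m+\delta+\nu)Z+Y\lesssim X_1 .
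\end{equation}

\paragraph{The word $\qm1$.} It is created at least by a birth acting on $\qm\no$, which gives $\beta(Z-Y)$. Only two kill clocks, one birth clock, two death clocks and three pair clocks can destroy it. Hence $\beta(Z-Y)\lesssim(2+\beta+2\delta+3\nu)Y$, that is,
\begin{equation}\label{eY}
\frac{\beta}{2+2m+2\delta+\nu}\,Z\lesssim Y .
\end{equation}

\paragraph{The words $1^n\qm$.} Such a word is destroyed at rate at least $n+m$: by the kill clock at any of its $1$'s, and by any clock that writes $1$ on the $\qm$. It is created in three ways: by supplying its leftmost $1$, by a birth supplying another of its $1$'s, or from the word $1^{n+1}\qm$ by a kill. We have
\[
[1\no\qm]\le Z-X_1,\qquad [1\no1\qm]\le X_1-X_2,\qquad [1111\qm]\le X_3 .
\]
Together with $\beta\le m$, this gives
\begin{align*}
(1+m)X_1&\lesssim m(Z-X_1)+X_2,\\
(2+m)X_2&\lesssim m(X_1-X_2)+m(Z-X_1)+X_3,\\
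(3+m)X_3&\lesssim m(X_2-X_3)+m(X_1-X_2)+mU+X_3 .
\end{align*}
After simplification,
\begin{align}
(1+2m)X_1&\lesssim mZ+X_2,\label{e1}\\
(2+2m)X_2&\lesssim mZ+X_3,\label{e2}\\
(2+2m)X_3&\lesssim m(X_1+U).\label{e3}
\end{align}

\paragraph{The word $11\no\qm$.} The kill and death clocks at its first site destroy it, at total rate $1+\delta$. It can be created in three ways.
\begin{itemize}
\item One of its two $1$'s is supplied. This contributes $m[\no1\no\qm]+\beta[1\no\no\qm]\le mZ$.
\item A kill or a death acts on the third letter of $111\qm$. This contributes $(1+\delta)X_3$.
\item A kill creates the $\qm$. This contributes $[11\no1\qm]\le X_1-X_2$.
\end{itemize}
Since $X_3\le X_2\le X_1$, these contributions add up to at most $mZ+(1+\delta)X_1$. Hence
\begin{equation}\label{eU}
U\lesssim mZ+X_1 .
\end{equation}

\paragraph{Combining the inequalities.} From \eqref{e2}, \eqref{e3} and \eqref{eU},
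\[
X_2\lesssim\frac{mZ}{2+2m}+\frac{m(mZ+2X_1)}{(2+2m)^2}
=\frac{m(2+3m)}{(2+2m)^2}\,Z+\frac{2m}{(2+2m)^2}\,X_1\le\frac m2\,(Z+X_1).
\]
Inserting this in \eqref{e1} yields
\[
X_1\lesssim\frac{3m}{2+3m}\,Z .
\]
With \eqref{eZ} and \eqref{eY} we obtain $c_0Z\lesssim0$, where
\[
c_0=m+\delta+\nu+\frac{m-\nu}{2+2m+2\delta+\nu}-\frac{3m}{2+3m}.
\]

We check that $c_0>0$. Let $d=\delta+\nu/2$. The first denominator equals $2+2m+2d$ and is at least $2$, so
\[
\delta+\nu+\frac{m-\nu}{2+2m+2d}\ \ge\ d+\frac{m}{2+2m+2d}\ \ge\ \frac{m}{2+2m}.
\]
The last step holds because the middle expression is increasing in $d\ge0$. Therefore
\[
c_0\ge\frac{m(3+2m)}{2+2m}-\frac{3m}{2+3m}=\frac{m^2(7+6m)}{(2+2m)(2+3m)}>0 .
\]

Letting $T\to\infty$, we find a constant $K$ such that $G(s):=\int_s^\infty z(t)\,dt\le Kz(s)$ for all $s\ge0$. Since $G'=-z$, it follows that $G(s)\le Ke^{-s/K}$. Finally, $z(t)\le G(t-1)$ for $t\ge1$, because $z$ is nonincreasing. \qed

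\subsection{Proof of Theorem~\ref{thm:hidden}}

A configuration $\eta\in\Omega$ is also a hidden configuration, and $\Lambda F(\eta)=F(\eta)$ for every $F$. Lemma~\ref{lem:inter} therefore gives
\[
P_tf(\eta)=\widehat P_t\Lambda f(\eta).
\]
By translation invariance we may assume that $f$, and hence $\Lambda f$, depends only on the sites $1,\dots,n$. Run the hidden process from $\eta$ and from $\eta'$ with the same clocks.

Call a site \emph{untouched} if, up to time $t$, neither its birth clock, nor its death clock, nor the pair clock of its left neighbour has rung. These clocks have total rate $\eps$, so a site is untouched with probability $e^{-\eps t}$. Only untouched sites can hold $0$ at time $t$.

The new letter at a site depends only on the clock that rings, on that site and on its right neighbour. The right neighbour is read only by the kill and pair clocks, whose total rate is $p+q=1$. Explore backwards in time from $2t$ to $t$, moving the right end of the interval one step to the right whenever one of these two clocks rings there. This shows that the letters on $\{1,\dots,n\}$ at time $2t$ are determined by the clocks in $(t,2t]$ and by the letters on $\{1,\dots,n+N\}$ at time $t$. Here $N$ is a Poisson variable of mean $t$, independent of the clocks before time $t$.

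With probability at least $1-(n+t)e^{-\eps t}$, no site of $\{1,\dots,n+N\}$ is untouched. On this event we may replace every $0$ at time $t$ by $*$, in both copies, without changing the outcome on $\{1,\dots,n\}$. Both copies then agree at time $2t$ with the envelope started at time $t$, at every site of $\{1,\dots,n\}$ where that envelope is not $\qm$. Consequently
\[
\osc(P_{2t}f)\le\osc(f)\,\big[(n+t)e^{-\eps t}+n\,z(t)\big].
\]
Proposition~\ref{prop:env} and Remark~\ref{rem:osc} complete the proof. \qed

\subsection{Proof of Proposition~\ref{prop:param}}

If $\rho\le q$, then $0\le\kappa<1$, so $x<\eps$ and $y=p+x$. In this case \eqref{C1}--\eqref{C3} hold with $a=b=1$.

Assume now that $\rho>q$, and put $g=\gamma/q\in(0,1)$. By \eqref{param},
\[
x=gp,\qquad y=(1-g)p,\qquad x+y=p,\qquad \eps\ge\gamma=gq .
\]

\paragraph{Under \eqref{cond}.} Take $a=1$. Then \eqref{C2} holds, while \eqref{C1} and \eqref{C3} together read
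\[
\frac x\eps<b<\frac{p+\eps}{p-x}.
\]
The upper bound exceeds $1$. So a suitable $b\ge1$ exists as soon as $x(p-x)<\eps(p+\eps)$. With $k=(\rho-q)/q$ we have $x=\eps k$, and this inequality becomes $\eps(1+k^2)>p(k-1)$. Multiplying by $q^2$ gives \eqref{cond}.

\paragraph{Under $q\ge2/5$.} It suffices to check \eqref{C1}--\eqref{C3} with $\eps$ replaced by the smaller number $gq$. Dividing by $p$ and writing $\nu=q/p$, they become
\begin{equation}\label{three}
\frac{g}{ab}<\nu(1+g-a),\qquad \frac1a-1<\nu(1+2g-a),\qquad \frac{(1-g)b}{a}<1+g\nu .
\end{equation}
For $a\le1$ the right sides increase with $\nu$. Since $\nu\ge2/3$, we may assume that $\nu=2/3$.

If $g\ge1/4$, take $a=1$ and any $b\in(3/2,14/9)$. The first inequality in \eqref{three} is $b>3/2$, and the second is immediate. The third holds because $(1+2g/3)/(1-g)\ge14/9$.

If $g<1/4$, take $b=1$. The second inequality is then the sum of the other two. The third says that
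\[
a>a_0:=\frac{3(1-g)}{3+2g},
\]
and $a_0<1$. At $a=a_0$ we have $1+g-a_0=g\,\big(1+5/(3+2g)\big)$, so the first inequality holds there, because
\[
\frac1{a_0}\le\frac{14}{9}<\frac{34}{21}\le\frac23\Big(1+\frac5{3+2g}\Big).
\]
By continuity, any $a$ slightly larger than $a_0$ satisfies all three. \qed

\subsection{Proof of Corollary~\ref{cor}}

Suppose first that $(u_1-u_0)(v_1-v_0)\le0$. Then the system is attractive, or becomes attractive with $2$-periodic rates when the two states are exchanged at every other site. It is ergodic by Gray's theorem.

Otherwise $u_1-u_0$ and $v_1-v_0$ are nonzero and have the same sign. Exchanging the two states at all sites replaces $(u_y,v_y)$ by $(v_{1-y},u_{1-y})$, which reverses both signs. So we may assume that both differences are positive. Rescale time so that their sum is $1$. The generator is then \eqref{gen}, with
\[
q=u_1-u_0,\qquad \eps=u_0+v_0,\qquad \rho=\frac{u_0}{u_0+v_0}.
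\]
If the system is not ergodic, both cases of Theorem~\ref{thm:main} must fail. Since $\eps>0$, this is \eqref{corner}. \qed

\end{document}
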